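\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\epsilon}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Marked quilts, shrinking strips, and convex polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quilts, graph associahedra, generalized corners, broken lines, normal fans}

\begin{abstract}
We study compactified moduli spaces of markings on the seams of a family of quilted surfaces. The genus is arbitrary, the conformal structure may degenerate, and strips may shrink to width zero. If the base of the family is a convex polytope, then so is the moduli space, under a condition on monogons which cannot be omitted. When the corners are ordinary, the identification is a diffeomorphism. This extends Ma'u's theorem on a single strip with fixed seams, and gives polytopes for quilted disks with any number of ends and for strips and cylinders with moving seams.
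\end{abstract}

\maketitle

\section{Introduction}

Operations in quilted Floer theory count maps whose domains range over a compact moduli space, and the relations among the operations are read off from the faces of that space. One would therefore like to know when such a space is a convex polytope. Ma'u \cite{M} treated a strip with $n$ parallel seams in fixed positions, carrying $\br=(r_1,\ldots,r_n)$ markings. She showed that its compactified moduli space $\ol{Q}(n,\br)$ is a manifold with corners, homeomorphic to one of the graph associahedra of Carr and Devadoss \cite{CD}. The proof uses global homogeneous coordinates which are special to the strip.

Here we replace the strip by a family $C\to B$ of quilted surfaces, of any genus and with any pattern of seams joining the punctures. The fibers may become nodal and the seams may collide. We write $\ol{Q}(C,\br)$ for the compactified space of fibers with $r_s$ markings on each seam $s$.

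Three terms appear in the main result; precise definitions are given in Sections 2 and 3. A family is \emph{regular} if no seams collide and its nodes are smoothed independently. It is \emph{admissible} if seams collide only through the shrinking of strips, and if any empty disks cut off by loops of seams (\emph{monogons}) lie to the right of those seams. A space is \emph{polytopal} if it is glued from non-negative toric charts according to the normal fan of a polytope.

\begin{theorem}\label{main}
Let $C\to B$ be a family of stable quilts, or of quilted strips or cylinders, over a compact base.
\begin{enumerate}
\item $\ol{Q}(C,\br)$ is a manifold with generalized corners, whose open faces are its strata by topological type. If the family is regular, the corners are ordinary.
\item If the family is admissible and $B$ is polytopal, then $\ol{Q}(C,\br)$ is polytopal. In particular it is homeomorphic to a convex polytope, face by face, and it is diffeomorphic to a simple polytope whenever its corners are ordinary.
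\end{enumerate}
\end{theorem}

Some hypothesis on $B$ is needed, since $B$ is a face of $\ol{Q}(C,\br)$. The hypotheses hold in the following cases.

\begin{corollary}\label{cases}
With any numbers of markings on the seams:
\begin{enumerate}
\item $\ol{Q}(n,\br)$ is diffeomorphic to a graph associahedron.
\item The compactified space of disks with $k\geq3$ moving boundary punctures, joined by any non-crossing system of seams, is diffeomorphic to a simple polytope.
\item The compactified spaces of quilted strips and of quilted cylinders whose seams move and collide are polytopal.
\end{enumerate}
\end{corollary}

One might hope that Theorem \ref{main}(2) holds for every family. It does not.

\begin{theorem}\label{counter}
There is a regular family with one seam, over a product of two polygons, for which the face poset of $\ol{Q}(C,1)$ is not that of any convex polytope.
\end{theorem}

Thus the condition on monogons cannot be dropped. We do not know whether the condition that only strips shrink can be dropped.

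The proof of Theorem \ref{main} adds one marking at a time, following Knudsen \cite{Kn}. Each step produces a family of broken lines (compare \cite{LT}) over the previous moduli space. The main point is that such a family over a polytope is again a polytope, provided its break points can be put in order by \emph{affine functions} on the base. We obtain the first such functions from the circle at infinity of the hyperbolic plane, an idea borrowed from the Nielsen--Thurston orderings of mapping class groups \cite{SW}. We then show that they propagate from each step to the next.

Earlier results of this kind concern particular surfaces: disks with one circular seam \cite{MW}, and unquilted disks and annuli \cite{DHV}. General families of quilts are set up, for the purposes of Floer theory, in \cite{MWW}. The closest work on colliding seams concerns marked vertical lines in the plane. These are Bottman's witch curves \cite{B}, whose bubbling rule we follow. Bottman and Oblomkov gave toric charts for their complex version \cite{BO}. Backman, Bottman and Poliakova realized their face posets, the 2-associahedra, by fans \cite{BBP1}, and recently announced a realization by polytopes \cite{BBP2}. Forgetting one marking at a time is used for the graphs of 2-associahedra in \cite{BHP}. Theorem \ref{main} allows arbitrary surfaces, and concerns the moduli spaces themselves as well as their posets. We claim no novelty for Corollary \ref{cases}(1), which can also be deduced from the smooth toric varieties of graph associahedra \cite{FJR}.

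Section 2 constructs the moduli spaces and their charts. Section 3 constructs the polytopes and treats the special cases. Section 4 proves Theorem \ref{counter}.

\section{Moduli spaces of marked quilts}

\subsection{Corners and broken lines}
Let $\Lambda$ be a lattice in a real vector space $E$, let $K\subset E$ be a full-dimensional rational polyhedral cone, and put $M=K\cap\Lambda$. Let $X_M$ be the space of homomorphisms from $M$ to the multiplicative monoid $[0,\infty)$, and write $x^m$ for evaluation at $m$. An element $\eta\in E^*$ acts on $X_M$ by $x^m\mapsto e^{\pair{m}{\eta}}x^m$. The orbits are the \emph{open faces}, and we identify the open orbit with $E^*$ by $x^m=e^{\pair{m}{\xi}}$.

Generators of $M$ embed $X_M$ in a Euclidean space. Smooth functions are local restrictions of smooth functions on that space, and the inverse and implicit function theorems will always be applied there. A \emph{unit} is a positive smooth function, and a \emph{monomial} is a function which is locally a unit times some $x^m$. We write $f\asymp g$ if $f/g$ is a unit. A monomial $f$ \emph{divides} a monomial $g$ if $g/f$ is a monomial; since $M$ is saturated, it is enough that $g/f$ be locally bounded.

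Manifolds with \emph{generalized corners} \cite{J} are modeled on the spaces $X_M$. All our smooth maps between them pull back monomials to monomials. The corners are \emph{ordinary} if the models are $[0,\infty)^k\times\R^l$. Throughout, $B$ is a compact manifold with generalized corners, with interior $B^\circ$.

\begin{definition}
A \emph{family of broken lines} is a proper smooth map $L\to B$ whose fibers are continuously oriented closed intervals, and which is locally isomorphic over $B$ to $B\times\R$, to $B\times[0,\infty)$, or to
\[
\{(b,u,v)\in B\times[0,\infty)^2 : uv=q(b)\}
\]
for a monomial $q$. The points $u=v=0$ are \emph{nodes}. The nodes and the two ends of a fiber are its \emph{stops}, and the open intervals between stops are its \emph{pieces}.
\end{definition}

For $q=x^m$ the third model is $X_{M'}$, where $M'=\{(\mu,j)\in\Lambda\oplus\Z:\mu,\ \mu+jm\in K\}$. A monomial vanishes either everywhere or nowhere on an open face. Hence the open faces of $L$ are swept out by the stops and the pieces over the open faces of $B$. Distinct stops of a fiber remain distinct in any limit, since a chart contains at most one stop of each fiber.

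\subsection{Families of quilts}
We work with closed surfaces. A surface with boundary is included by capping it off and treating its boundary intervals as seams.

A \emph{family of nodal curves} is a proper map $C\to B$ whose fibers $C_b$ are connected nodal Riemann surfaces, with disjoint smooth sections, the \emph{punctures}, which avoid the nodes. It is covered by charts $(b,z)$ and $\{(b,z,w):zw=q(b)\}$, where $q$ is a monomial. Transition maps are smooth in $b$ and holomorphic in the other variables; at a common node they multiply $z$ and $w$ by nowhere zero functions, up to interchanging them. Nodes and punctures are called \emph{special points}.

\begin{definition}\label{quilt}
A \emph{family of quilts} is a family of nodal curves with finitely many \emph{seams}. These are families over $B^\circ$ of oriented arcs which begin and end at punctures, and are otherwise embedded, disjoint and free of punctures. Each point $c\in C$ must have a chart centered at $c$ in which the seams are given by finitely many \emph{branches} through $c$, of the form
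\begin{equation}\label{branch}
z=y+if_j(b,y),\qquad z=ue^{if_j(b,u)},\qquad (z,w)=(ue^{if_j},ve^{-if_j}),
\end{equation}
according as $c$ is non-special, a puncture, or a node. In the last case $f_j=f_j(b,u,v)$ and $uv=q(b)$. The functions $f_j$ are real and smooth up to the boundary.

Two branches \emph{touch} at $c$ if $f_j=f_k$ there; angles which agree at $c$ modulo $2\pi$ are taken to be equal. We require that, near $c$,
\begin{itemize}
\item[$(*)$] if $j$ and $k$ touch then $|f_j-f_k|$ is a monomial, and if $j,k,l$ touch then one of $|f_j-f_k|$, $|f_j-f_l|$ divides the other.
\end{itemize}
\end{definition}

The parameters of a branch are $y=\operatorname{Re}z$, $u=|z|$ and $v=|w|$, so they change smoothly from one chart to another. The branches of a seam $s$ therefore glue to a family of broken lines $L_s\to B$. It has a map to $C$ which takes the stops, and only the stops, to special points. At a non-special point, $|f_j-f_k|$ is a unit times a function of $b$. So pieces are embedded in $C_b$, and two pieces either coincide or are disjoint.

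A family is \emph{stable} if its fibers are stable curves. It is \emph{radial} if $C=B\times\CP^1$, the punctures are $0$ and $\infty$, and the seams are outward rays. By taking logarithms, radial families are the families of quilted strips and cylinders.

\begin{definition}
A family is \emph{regular} if $B$ has ordinary corners, no two branches touch, and the functions $q$ at the nodes of each fiber are distinct boundary coordinates of $B$, up to units.
\end{definition}

A \emph{strip} is a component of the complement of the seams in a smooth fiber which is an unpunctured disk with two sides. A \emph{monogon} is an open disk in a component of any fiber, containing no special point, which is bounded by a single piece and one special point.

\begin{definition}
Every radial family is \emph{admissible}. A stable family is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Whenever two adjacent branches touch at a special point, the thin sector between them lies in a strip, and they belong to the two different sides of that strip. Such a strip is called \emph{thin}.
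\item[(A2)] The seams can be oriented so that the two sides of each thin strip start at the same end of it, and so that every monogon lies to the right of the piece that bounds it.
\end{itemize}
\end{definition}

Thin strips are arranged in linear chains, since a closed chain would make up a twice-punctured sphere. So (A2) is automatic when there are no monogons.

\subsection{Compactification}
Let $C\to B$ be stable or radial, and let $r=\sum r_s$. Let $Q(C,\br)$ be the space of points $b\in B^\circ$ together with $r_s$ distinct markings on each seam $s$, numbered in order along the seam. In the radial case we assume $r\geq1$ and divide by dilations.

For a stable family, let $C[r]$ be the space of points $b\in B$ together with a stable curve with $r$ extra markings and an identification of its contraction with $C_b$, as in \cite{Kn}. For a radial family, let $C[r]=B\times\ol{M}_{0,r+2}$. In both cases $C[r+1]\to C[r]$ is the universal curve. Let $\mathcal{P}$ be the metric space of oriented paths in $C[r+1]$ with the Fr\'echet distance, that is, the uniform distance up to increasing reparametrization. The markings cut each seam into $r_s+1$ arcs, each of which is a point of $\mathcal{P}$.

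\begin{definition}
The \emph{compactified moduli space} $\ol{Q}(C,\br)$ is the closure of $Q(C,\br)$ in $C[r]\times\prod_s\mathcal{P}^{r_s+1}$.
\end{definition}

A point of $\ol{Q}(C,\br)$ is thus a stable marked curve together with the limits of the seams. Its \emph{topological type} consists of the open face of $B$ below it, and its class under orientation-preserving homeomorphisms which respect punctures, markings and arcs. The \emph{strata} are the connected components of the loci of constant type.

\subsection{Charts}
Fix a seam $s$ of a family of quilts, and put $B'=L_s$. The pull-back of the family to $B'$ has a tautological section $p$ lying on $s$.

\begin{lemma}\label{add}
The pull-back can be modified over the boundary of $B'$ to give a family of quilts $C'\to B'$ in which $p$ is a puncture, dividing $s$ into two seams. If $C$ is regular, so is $C'$.
\end{lemma}

\begin{proof}
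We work near a point $b'\in B'$. Each modification replaces the family by the closure of the graph of a function to $\CP^1$. The functions used are canonical up to nowhere zero factors, so the modifications patch together.

\emph{Step 1: separating $p$ from the special points.} Suppose that $b'$ is a stop, mapping to the special point $c$. If $c$ is a node, let $u_0,v_0$ be the parameters of $p$, so that $u_0v_0=q$. Take the graph of $\zeta=z/u_0$. This inserts a sphere, with two nodes
\[
z\cdot\zeta^{-1}=u_0,\qquad \zeta\cdot w=v_0 .
\]
If $c$ is a puncture, the same formula gives the first node only, and the puncture moves to $\zeta=0$. Since $\arg\zeta=\arg z$, every branch keeps the form \eqref{branch} with the same function $f_j$; at non-special points of the sphere we use the chart $\log\zeta$. The old parameters $u,v$ are monomials in the new ones, so $(*)$ persists. Over $b'$ the branches at $c$ become rays on the sphere, and two rays coincide exactly when the branches touch. Now $|\zeta(p)|=1$, so $p$ is non-special.

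\emph{Step 2: separating $p$ from the other branches.} Translate the chart so that $z(p)=0$ identically. Let $f_0,f_1,\ldots$ describe the branches through $p(b')$, where $f_0$ carries $p$. Write
\[
f_j(b,y)=f_j(b,0)+y\,h_j(b,y),\qquad D_{jk}(b)=|f_j(b,0)-f_k(b,0)|,
\]
where $b$ now ranges over $B'$. By $(*)$ we have $|f_j-f_k|\asymp D_{jk}$. So the branches coincide over $b'$, and have a common slope $h=h_j(b',0)$.

The monomial $D_{0j}$ is the absolute value at $p$ of the defining function $\operatorname{Im}z-f_j(b,\operatorname{Re}z)$ of the $j$-th branch. It is therefore independent of the chart, up to units. By $(*)$ we can list the distinct $D_{0j}$ with $j\neq0$, up to units, as $e_1,\ldots,e_m$, each dividing the next. Put $e_0=1$ and take the graphs of $z_a=z/e_a$. This attaches a chain of spheres $R_1,\ldots,R_m$, with nodes $z_{a-1}\cdot z_a^{-1}=e_a/e_{a-1}$. The new puncture is $z_m=0$.

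Branch $j$ enters $R_a$ exactly when $j=0$ or $e_a$ divides $D_{0j}$. In the coordinate $z_a$ it is then the graph of
\[
c_j(b)+y\,h_j(b,e_ay),\qquad c_j=f_j(b,0)/e_a .
\]
These functions are smooth. Their differences are $\asymp\pm D_{jk}/e_a$, and these quotients are bounded, hence monomials. So $(*)$ holds.

At the $a$-th node put $z_{a-1}=ue^{i\theta}$ and $uv=e_a/e_{a-1}$. The equation of branch $j$ becomes
\[
G_j:=\sin\theta-vc_j(b)-\cos\theta\;h_j(b,e_{a-1}u\cos\theta)=0 .
\]
At $b=b'$, $u=v=0$ this has two simple roots, given by $\tan\theta=h$. The implicit function theorem gives two smooth branches $\theta=\theta_j^\pm(b,u,v)$, pointing in opposite directions. By the mean value theorem,
\[
|\theta_j^\pm-\theta_k^\pm|\asymp|G_j-G_k|\asymp vD_{jk}/e_a,
\]
so $(*)$ holds here too. Only branch $0$ reaches the new puncture, and the same computation with $c_0=0$ splits it into two branches which do not touch.

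If $C$ is regular then $m=0$. In Step 1 the new nodes have the parameters $u_0,v_0$, which are boundary coordinates of $B'$. So $C'$ is regular.
\end{proof}

We record what the chain of Step 2 looks like. On each $R_a$ the branches are parallel lines, and at least one of them misses $z_a=0$. Hence \emph{the number of branches at the special points of the chain strictly decreases towards $p$}.

Now add the markings one at a time, in any chosen order. For a stable family start from $B_0=B$. For a radial family start from $B_1=B$: put the first marking at $|z|=1$ and apply Step 2 to it. We obtain a tower $B_r\to B_{r-1}\to\cdots$ of families of broken lines, with $B_r^\circ=Q(C,\br)$. Each $B_r$ carries a family of quilts.

\begin{proposition}\label{charts}
The identity of $Q(C,\br)$ extends to a homeomorphism $B_r\to\ol{Q}(C,\br)$ which takes the open faces to the strata.
\end{proposition}

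\begin{proof}
Contracting the unstable components of the fibers is continuous in families \cite{Kn}. Families of broken lines are topologically locally trivial, since $v-u$ is a fiber coordinate at a node. So the map extends continuously, and it is onto because $B_r$ is compact.

We prove injectivity by induction on $r$, the first case being trivial. Forgetting the last marking and pushing forward the arcs shows that two points with the same image lie over the same $b\in B_{r-1}$. Suppose they are $p<p'$ in the broken line over $b$. The arcs ending at $p$ and at $p'$ push forward to the same path in the stable curve of $b$. By comparing lengths, the interval $[p,p']$ is contracted.

Unstable components arise only in Step 2, and adjacent ones come from the same chain. So $[p,p']$ lies in a segment of such a chain. In the stable curve of $p$, the marking lies on a sphere $R$ with two other special points, an outer one $\infty$ and an inner one $0$. Let $k_\infty$ and $k_0$ be the numbers of branches at these points. There are two cases.
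\begin{itemize}
\item If $p$ lies on a piece, then $R$ is a sphere of the chain, and $k_\infty>k_0$. These numbers determine which sphere it is. An automorphism of $R$ fixing $0$, $\infty$ and a line which misses $0$ is the identity. So the position of $p$ on $R$ is determined.
\item If $p$ is a stop, then $R$ is the sphere of Step 1, and $k_\infty=k_0$. This number determines the special point of the chain at which $p$ lies. The direction of the arcs at $p$ determines whether $p$ is an inward or an outward passage.
\end{itemize}
The interval $[p,p']$ runs at most once inward and once outward, and meets no non-special point twice. Hence $p=p'$, a contradiction.

Along an open face, all nodes and all coincidences of pieces persist, so the type is constant. It remains to show that an open face $F'$ in the boundary of an open face $F$ has a different type. By induction we may assume that they lie over the same open face of $B_{r-1}$. Then $F$ consists of pieces and $F'$ of adjacent stops. If the pieces lie on stable components, the stable curves of $F'$ have one more node than those of $F$. Otherwise $k_\infty>k_0$ on $F$, while $k_\infty=k_0$ on $F'$.
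\end{proof}

We give $\ol{Q}(C,\br)$ the smooth structure of $B_r$. Its topology and faces do not depend on the order of the markings, and everything below holds for the smooth structure coming from any order.

\section{Connection with convex polytopes}

\subsection{Toric structures}

\begin{definition}
Let $X$ be a compact manifold with generalized corners, and let $\Sigma$ be a complete fan in $E^*$. A \emph{toric structure} on $X$ with fan $\Sigma$ consists of a diffeomorphism $\xi:X^\circ\to E^*$ and an open cover $\{U_\sigma\}$ indexed by the maximal cones, such that $\xi$ extends to diffeomorphisms
\[
U_\sigma\to X_{M_\sigma},\qquad M_\sigma=\{m\in\Lambda_\sigma:\pair{m}{\eta}\leq0\text{ for all }\eta\in\sigma\}.
\]
Here $\Lambda_\sigma\subset E$ is a lattice for which $\sigma$ is rational, and it may depend on $\sigma$. We call $X$ \emph{polytopal}, with polytope $P\subset E$, if it has a toric structure whose fan is the outer normal fan of $P$. In that case we index the charts $U_\bv$ and cones $\sigma_\bv$ by the vertices $\bv$ of $P$.
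\end{definition}

For example, the non-negative part of a normal projective toric variety is polytopal.

\begin{lemma}\label{moment}
A polytopal space is homeomorphic to its polytope, by a map which takes open faces diffeomorphically to open faces. A compact manifold with ordinary corners is polytopal if and only if it is diffeomorphic to a simple polytope.
\end{lemma}

\begin{proof}
Consider the moment map
\[
\mu=\sum_\bw\bw\, e^{\pair{\bw}{\xi}}\Big/\sum_\bw e^{\pair{\bw}{\xi}},
\]
with sums over the vertices of $P$. On $U_\bv$, the function $e^{\pair{\bw-\bv}{\xi}}$ is a product of non-negative real powers of the $x^m$, so $\mu$ extends continuously. The open face of $U_\bv$ belonging to a face $F\ni\bv$ of $P$ consists of the limits of the rays $\xi_0+t\eta$, with $\eta$ interior to the normal cone of $F$. It is therefore the same subset of $X$ for every vertex of $F$. Only the terms with $\bw\in F$ survive on it, so $\mu$ maps it diffeomorphically onto the relative interior of $F$ \cite[\S4.2]{F}. Thus $\mu$ is a continuous bijection of compact Hausdorff spaces.

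Next let $P$ be simple, with facet inequalities $l_i\geq0$, and put $n_i=dl_i$. The map $\xi=\sum n_i\log l_i$ is the gradient of the function $\sum(l_i\log l_i-l_i)$, which has positive definite Hessian and infinite slope at the boundary. So it is a diffeomorphism $P^\circ\to E^*$. Let $l_1,\ldots,l_d$ vanish at $\bv$, and let $m_1,\ldots,m_d$ be the basis dual to $n_1,\ldots,n_d$. Then
\[
e^{\pair{m_j}{\xi}}=l_j\prod_{i>d}l_i^{\pair{m_j}{n_i}} .
\]
On an open face adjacent to $\bv$, the logarithms of the non-vanishing functions among these form the analogous gradient for that face. Hence these functions map the open star of $\bv$ bijectively to $[0,\infty)^d$, with invertible block triangular Jacobian. So $P$ is polytopal.

Conversely, let $X$ be polytopal with ordinary corners. Each $M_\bv$ is then free, so $P$ is simple, and the basis dual to that of $M_\bv$ consists of inward normals $n_i$. Near the $i$-th open facet of $X$, the map $\xi$ is $n_i\log\rho$ plus a smooth map, where $\rho$ is a boundary coordinate. So $n_i$ does not depend on $\bv$. With these normals, the previous paragraph gives $P$ a toric structure with the same monoids as $X$. The identification of the interiors then extends to a diffeomorphism.
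\end{proof}

On a chart $U_\sigma$, a globally defined monomial is a unit times a single $x^m$. Indeed this holds near the vertex, and exponents are constant along the open faces, all of which reach the vertex. Hence if $\psi$ is a linear combination of logarithms of monomials on $X$, then on each chart $\psi$ is a linear function of $\xi$ plus a smooth function. These linear functions form a continuous piecewise linear function on the fan, namely $\eta\mapsto\lim_{t\to\infty}\psi(t\eta)/t$. We call it the \emph{linear part} of $\psi$.

\begin{lemma}\label{perturb}
Let $\xi$ be a toric structure on $X$ with fan $\Sigma$. Let $\psi$ be a linear combination of logarithms of monomials with coefficients in $E^*$, and let $A$ be its linear part. For small $\eps$, the map $\xi+\eps\psi$ is a toric structure with fan $(1+\eps A)\Sigma$.
\end{lemma}

\begin{proof}
The derivative of $\psi$ with respect to $\xi$ extends continuously to the compact space $X$, so $\psi$ and $A$ are Lipschitz. For small $\eps$, it follows that $\xi+\eps\psi$ is a diffeomorphism onto $E^*$, and that $1+\eps A$ is a homeomorphism which is linear on each cone.

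Let $A_\sigma$ be the linear map which agrees with $A$ on $\sigma$. On $U_\sigma$ we have
\[
(1+\eps A_\sigma)^{-1}(\xi+\eps\psi)=\xi+\eps\phi,
\]
where $\phi$ is smooth on $U_\sigma$ and its $\xi$-derivative is bounded uniformly in $\eps$. In terms of the action of $E^*$, we must show that $x\mapsto(\eps\phi(x))\cdot x$ is a diffeomorphism of $U_\sigma$. Its inverse is $y\mapsto(-\eta)\cdot y$, where $\eta=\eps\phi((-\eta)\cdot y)$. This equation has a unique solution by the contraction principle, and the solution is smooth in $y$ by the implicit function theorem. Both maps multiply each $x^m$ by a unit.
\end{proof}

\subsection{Broken lines over a polytope}

\begin{definition}
Let $B$ be polytopal, with polytope $P\subset E$, and let $L\to B$ be a family of broken lines. A \emph{height function} is a locally constant map $\nu\mapsto g_\nu$, from the set of all stops of $L$ to the affine functions on $E$, with the following property: for every vertex $\bv$, the numbers $g_\nu(\bv)$ strictly increase along the stops of the fiber over $\bv$.
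\end{definition}

Distinct stops of any fiber have distinct limits over some vertex. So they have different heights, and in particular they lie in different connected components of the set of stops.

The polytopes of Theorem \ref{main} all come from the following proposition.

\begin{proposition}\label{key}
If $L\to B$ has a height function, then $L$ is polytopal. Its polytope in $E\times\R$ has one vertex for each stop $\nu$ over each vertex $\bv$ of $P$. It can be chosen so that these vertices are arbitrarily close to the points $(\bv,g_\nu(\bv))$.
\end{proposition}

\begin{proof}
\emph{A coordinate along the fibers.} At each node, let $u$ be the parameter on the earlier piece. For each connected component $Z$ of the set of stops we define a function $\ell_Z$. If $Z$ is the initial or final end, let $a_Z$ be a defining function of $Z$, and put $\ell_Z=\log a_Z$ or $\ell_Z=-\log a_Z$ respectively.

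If $Z$ consists of nodes, it meets each fiber at most once. Near a fiber which meets $Z$, consider the function $1$ before the node, $u$ in the chart of the node, and $q$ after the node. Near other fibers take the function $1$. These agree up to units on overlaps, so a partition of unity gives a monomial $a_Z$ on $L$ which agrees with them up to units. Put $\ell_Z=-\log a_Z$.

Let $\tau_0=\sum_Z\ell_Z$. Along the fibers, $d\tau_0$ is a smooth form on each piece. Near each stop it is a unit times $dv/v=-du/u$, or times the corresponding form at an end. On a piece it is thus positive near both ends, with infinite integral at both. So it can be made positive by adding the differential of a compactly supported function. Do this on all pieces of one fiber, and extend the added function smoothly to $L$. Positivity persists on nearby fibers. A partition of unity on $B$ now gives a function $\tau$, such that $\tau-\tau_0$ is smooth on $L$ and $d\tau>0$ on all pieces.

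\emph{A toric structure.} Fix a vertex $\bv$, and let the nodes over it have parameters $q_i\asymp x^{m_i}$, for $i=1,\ldots,k$ in order. Nodes and exponents are constant along open faces. So the nodes over any $b\in U_\bv$ correspond, in order, to the indices with $x^{m_i}(b)=0$, and have the same parameters up to units. Put
\[
\rho_i=e^\tau x^{m_1+\cdots+m_i},\qquad 0\leq i\leq k .
\]
By the construction of $\tau$, the function $\rho_i$ extends continuously over $U_\bv$, with values in $[0,\infty]$. In each fiber it maps one piece diffeomorphically onto $(0,\infty)$: the piece after the nodes of index $\leq i$ and before those of index $>i$. It is $0$ before that piece and $\infty$ after it. At the $i$-th node we have $1/\rho_{i-1}\asymp u$ and $\rho_i\asymp v$. By the inverse function theorem,
\[
(b,1/\rho_{i-1},\rho_i):\{\rho_{i-1}>0,\ \rho_i<\infty\}\longrightarrow\{(b,u,v):b\in U_\bv,\ uv=x^{m_i}\}
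\]
is a diffeomorphism. Likewise $(b,\rho_0)$ and $(b,1/\rho_k)$ identify $\{\rho_0<\infty\}$ and $\{\rho_k>0\}$ with $U_\bv\times[0,\infty)$.

These are the toric charts, in the coordinates $(\xi,\tau)$, of the cones
\[
\{(\xi,\tau):\xi\in\sigma_\bv,\ T_{i-1}(\xi)\leq\tau\leq T_i(\xi)\},\qquad 0\leq i\leq k+1,
\]
where $T_i=-\pair{m_1+\cdots+m_i}{\xi}$ for $0\leq i\leq k$, and $T_{-1}=-\infty$, $T_{k+1}=\infty$. There is one such cone $\sigma_{\bv,\nu}$ for each stop $\nu$ over $\bv$. On a face of $\sigma_\bv$, the distinct functions $T_i$ depend only on the nodes over the corresponding face of $B$. So the cones form a complete fan, and $(\xi,\tau)$ is a toric structure on $L$.

\emph{Convexity.} This fan need not be a normal fan, so we perturb it. Write the height of $Z$ as $g_Z(x)=c_Z-\pair{x}{n_Z}$, and let $\lambda_Z$ be the linear part of $\ell_Z$. By Lemma \ref{perturb}, for small $\eps>0$ the map $(\xi+\eps\sum\ell_Zn_Z,\tau)$ is a toric structure. Its fan is the image of the previous one under
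\[
(\xi,\tau)\mapsto(\xi',\tau),\qquad \xi'=\xi+\eps\sum_Z\lambda_Z(\xi,\tau)\,n_Z .
\]
Let $h_P$ be the support function of $P$, and regard
\[
H=h_P(\xi)+\eps\sum_Zc_Z\lambda_Z(\xi,\tau)
\]
as a function of $(\xi',\tau)$. It is continuous, and linear on each cone of the new fan.

On $\sigma_{\bv,\nu}$, the coefficient of $\tau$ in $\lambda_Z$ is $1$ if $\nu\in Z$, and $0$ otherwise. Let $Z$ be the component containing $\nu$. On this cone we then have
\[
\xi'=(1+\eps R)\xi+\eps\tau n_Z,\qquad H=\pair{\bv+\eps\bw}{\xi}+\eps c_Z\tau,
\]
for a linear map $R$ and a vector $\bw$ which do not depend on $\eps$. Eliminating $\xi$ gives
\begin{equation}\label{grad}
H=\pair{\bv+O(\eps)}{\xi'}+\big(g_\nu(\bv)+O(\eps)\big)\,\eps\tau .
\end{equation}

There are two kinds of wall. If the two cones at a wall have different vertices $\bv$, then $H$ is strictly convex across the wall for $\eps=0$, hence for small $\eps$. Otherwise the cones belong to consecutive stops $\nu<\nu'$ over one vertex, and increasing $\tau$ leads from the first to the second. Since $g_\nu(\bv)<g_{\nu'}(\bv)$, equation \eqref{grad} shows that $H$ is strictly convex across this wall too.

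A piecewise linear function on a complete fan which is strictly convex across every wall is the support function of a polytope with that normal fan, whose vertices are its linear pieces. Finally replace the coordinate $\tau$ by $\eps\tau$. By \eqref{grad}, the vertices become $(\bv,g_\nu(\bv))+O(\eps)$.
\end{proof}

\subsection{Heights on quilts}

\begin{definition}
A \emph{height system} for a family of quilts over a polytopal base is a height function on each $L_s$, subject to the following condition. Whenever two branches touch at a special point over a vertex, they run in the same direction, and their stops have the same height, as affine functions.
\end{definition}

\begin{lemma}\label{start}
An admissible stable family over a polytopal base has a height system. So does the family over $B_1=B$ obtained from a radial family over a polytopal base.
\end{lemma}

\begin{proof}
In the radial case, give height $-1$ to the stops at $0$, height $1$ to those at $\infty$, and height $0$ to those at the marking. At a node of the chain with $k$ branches, give height $-\delta k$ to inward stops and $\delta k$ to outward stops. For small $\delta>0$ this is a height system.

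In the stable case, orient the seams as in (A2). Since $B^\circ$ is contractible, we can trivialize the family over it topologically, together with its seams. Let $S$ be the punctured fiber. Give it a complete hyperbolic metric of finite area, and use the disk model of the universal cover; we use the standard facts on lifts of curves in \cite[Chapter 1]{FM}. Choose a lift $\tilde s$ of each seam, in such a way that the two sides of each thin strip lift to the two sides of one lifted strip. This is possible because thin strips form linear chains. Each $\tilde s$ begins and ends at parabolic points of the circle at infinity. Let $A_s$ be its initial point.

Let $\nu$ be a node of $L_s$ over $b$. In smooth fibers near $b$, the corresponding node of $C_b$ has a vanishing circle $|z|=\text{const}$, which the branch of $\nu$ crosses once. Lift this circle through the corresponding point of $\tilde s$, and follow it to the left. This half-line converges to a hyperbolic fixed point at infinity. Define $g_\nu\in(0,2\pi)$ to be the clockwise angle from $A_s$ to that point. Isotopies do not move endpoints at infinity, so $g_\nu$ is locally constant. Give the initial and final ends the heights $0$ and $2\pi$.

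Consider all the vanishing circles for a fixed $b$. We claim that no such half-line returns to $\tilde s$. If one did, an innermost returning arc would bound a disk on the left of $\tilde s$, together with a segment of $\tilde s$ between consecutive crossings. That segment is the lift of a piece, which is then an embedded arc homotopic into the boundary of its component of $S$ cut along the circles. Such an arc cuts off a disk, and this disk lifts to the one just found. So there is a monogon on the left of the piece, contrary to (A2).

The half-lines are therefore disjoint and lie on the left of $\tilde s$. By stability the vanishing circles are essential, non-peripheral and pairwise non-homotopic, so distinct lifts have no endpoint in common. Hence the endpoints of the half-lines are distinct, and they occur clockwise in the order of the stops. So $g$ is a height function.

By (A1), two touching branches are separated by a sequence of thin strips. They therefore run in the same direction, and their seams have the same point $A_s$. At a node, they also cross the same lifted circle. So their heights agree.
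\end{proof}

\begin{lemma}\label{step}
If $C\to B$ has a height system, then $B'=L_s$ is polytopal, and its polytope can be chosen so that the family $C'\to B'$ of Lemma \ref{add} has a height system.
\end{lemma}

\begin{proof}
Call a stop of $C'$ \emph{new} if it lies at $p$ or at a node made in Step 2, and \emph{old} otherwise. An old stop $\nu$ lies at a special point $c'$ of the curve of Step 1. Let $\bar\nu$ and $c$ be the images of $\nu$ and $c'$ in the original family. We first define a half-integer $\kappa(\nu)$.

Suppose $c$ is a puncture and $\bar\nu$ is an initial end. Put $\kappa=-\frac12$ if $c'$ is a puncture, and $\kappa=\frac12$ if $c'$ is a node. If $\bar\nu$ is a final end, take the opposite signs.

Suppose $c$ is a node. Let $\nu_1<\cdots<\nu_m$ be the stops of $s$ at $c$. Put $o_i=1$ if $s$ crosses $c$ at $\nu_i$ in the same direction as the branch of $\bar\nu$, and $o_i=-1$ otherwise. There is at most one index $l$ with $g_{\nu_l}=g_{\bar\nu}$ and $o_l=1$; if there is none, put $l=0$. Let $j$ be the number of times that $s$ passes through $c'$ before reaching $p$. Put
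\[
\kappa(\nu)=\sum_{i\leq l}o_i-\sum_{i\leq j}o_i-\tfrac12 .
\]

In both cases $\kappa$ is locally constant, and has the following properties.
\begin{enumerate}
\item[(i)] It depends only on $c'$, on the direction of the branch, and on $g_{\bar\nu}$.
\item[(ii)] Suppose $p$ is at a stop $\nu_*$ of $s$ which maps to $c$, so that Step 1 splits $\bar\nu$ into two stops $\nu^-<\nu^+$. Then $\kappa(\nu^+)=\kappa(\nu^-)+1$. If $\bar\nu$ has the same direction and height as $\nu_*$, then $\kappa(\nu^\pm)=\pm\frac12$.
\end{enumerate}
To check (ii) at a node, let $\nu_*=\nu_i$. Of the two nodes that replace $c$, the one which $s$ meets first on this passage has $j=i$, and the other has $j=i-1$. The branch of $\bar\nu$ meets them in the same order if $o_i=1$, and in the opposite order if $o_i=-1$. In either case $\kappa$ increases by $1$. Under the last hypothesis we have $l=i$, which gives the stated values.

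Let $t$ be the last coordinate of $E\times\R$. For a new stop, let $k(\nu)$ be the number of branches at its node, with $k=0$ at $p$. Define affine functions on $E\times\R$ by
\[
g'_\nu=\begin{cases} g_{\bar\nu}+\delta\,\kappa(\nu)&\text{if $\nu$ is old,}\\
t-\delta' k(\nu)&\text{if $\nu$ is new and runs towards $p$,}\\
t+\delta' k(\nu)&\text{if $\nu$ is new and runs away from $p$,}\end{cases}
\]
where $0<\delta'\ll\delta\ll1$. The map $\nu\mapsto g'_\nu$ is locally constant.

A vertex of $B'$ is a stop $\nu_*$ of $s$ over a vertex $\bv$, mapping to some special point $c$. We first evaluate the heights of the stops over it at the point $(\bv,g_{\nu_*}(\bv))$. Old stops with different images are correctly ordered because $\delta$ is small. Old stops with the same image are correctly ordered by (ii).

New stops occur only between $\nu^-$ and $\nu^+$, for those $\bar\nu$ which equal or touch $\nu_*$. Such a $\bar\nu$ has the same direction and height as $\nu_*$. By (ii), the heights of $\nu^\pm$ are then $t\pm\delta/2$. The heights of the new stops lie between these values because $\delta'\ll\delta$. They increase along the branch because $k$ decreases towards $p$.

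These finitely many inequalities are strict. By Proposition \ref{key}, we can choose the polytope of $B'$ so that they also hold at its actual vertices.

It remains to consider touching branches over this vertex. If their stops are old, their images touch, so their directions and heights agree by (i). If their stops are new, they come from branches which equal or touch $\nu_*$, and these all run in the same direction. Touching stops at a node of the chain are then both inward or both outward, so their heights agree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (1) is Lemma \ref{add} together with Proposition \ref{charts}. For part (2), the first family in the tower has a height system by Lemma \ref{start}. By Lemma \ref{step} and induction, each $B_r$ is polytopal and its family has a height system. Lemma \ref{moment} gives the remaining assertions.
\end{proof}

\subsection{Special cases: strips, disks and cylinders}
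We now specify the families in Corollary \ref{cases} and check the hypotheses.

\smallskip\noindent\emph{(1) Fixed strips.} Let $B$ be a point, and take $n$ distinct rays. The family is regular, so its moduli space is diffeomorphic to a simple polytope. The chart coordinates of \cite{M} are ratios of distances between consecutive points on the rays. Up to constant phases, they are restrictions of the usual holomorphic coordinates on $\ol{M}_{0,r+2}$ at a trivalent tree. So $\ol{Q}(n,\br)$ is the closure of its interior in $\ol{M}_{0,r+2}$, as a submanifold with corners.

Here the stable curve determines the arcs, so this is our space. Our smooth structure is also that of a submanifold, since by \eqref{branch} each $L_s$ is immersed in the universal curve. The faces are identified with those of the graph associahedron in \cite[\S3]{M}.

\smallskip\noindent\emph{(2) Disks.} Identify the disk with the upper half-plane. Let $B\subset\ol{M}_{0,k}$ be the closure of the locus of $k$ cyclically ordered real punctures. It is polytopal by (1), with $n=1$.

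Fix any non-crossing system of chords joining distinct punctures; parallel chords and the boundary intervals are allowed. Represent each chord by a circular arc meeting the boundary at a fixed angle, as is done for $k=2$ in \cite[\S2.1]{M}. Any two seams cut off lunes facing away from each other, and we require the angles $\alpha,\alpha'$ of these lunes to satisfy $\alpha+\alpha'<\pi$. Such angles always exist: cut the boundary circle at a point, and give the interior chords small angles which increase with the nesting of the intervals they span.

The lune of angle $\alpha$ over a boundary interval $I$ is $\{\omega_I\geq1-\alpha/\pi\}$, where $\omega_I$ is harmonic measure. Since $\omega_I+\omega_{I'}\leq1$, distinct seams are disjoint and have distinct directions at a common endpoint. The same holds on each component of a nodal fiber.

Consider a node with real coordinates $zw=q$. A seam with both ends on one side stays away from the node. Any other seam has its ends at $z=qa(b)$ and $1/z=a'(b)$, for smooth real functions $a,a'$. Its equation is
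\[
\arg z+\arg\frac{1-aw}{1-a'z}=\text{const},
\]
which takes the form \eqref{branch} by the implicit function theorem. At a puncture the same applies with $a=0$, and at a non-special point the seam is a smoothly varying circular arc. Thus the family is regular. Every piece joins two distinct special points, so there are no monogons, and Theorem \ref{main} applies.

\smallskip\noindent\emph{(3) Moving seams.} Let $\Gamma$ be the path or the cycle whose vertices are the strips between consecutive seams. Let $B$ be the non-negative part of the smooth projective toric variety of the graph associahedron of $\Gamma$ \cite{FJR}. Its interior is the open simplex of widths. We normalize the total width to be $1$ for the strip and $2\pi$ for the cylinder, and take rays separated by these angles.

In the chart of a maximal tubing, the total width of a connected set of strips is a unit times the product of the coordinates of the tubes containing that set. If two connected sets overlap or are adjacent, the smallest tubes containing them (counting $\Gamma$ as a tube) are nested. So one of the two widths divides the other. This is condition $(*)$. We therefore have a radial family over a polytopal base, and Theorem \ref{main} applies. \qed

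\section{Monogons on both sides}

The proof of Theorem \ref{counter} is a count, in the manner of Kalai's construction of non-polytopal spheres \cite{Ka}. We use the theorem of Goodman and Pollack \cite{GP} that there are at most $n^{d(d+1)n}$ combinatorial types of simplicial $d$-polytopes with $n$ labeled vertices. By duality, the same bound holds for simple $d$-polytopes with $n$ labeled facets.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $G$ be a convex $2m$-gon, let $I_1,\ldots,I_m$ be alternate edges, and put $B=G\times G$. Let $q$ be the product of affine defining functions of these edges, and let $q_1,q_2$ be its pull-backs from the two factors. The squares $I_i\times I_j$ are pairwise disjoint. So for any matrix $(\alpha_{ij})$ with entries in $\{1,3\}$, there is a smooth function $\alpha:B\to[1,3]$ equal to $\alpha_{ij}$ on $I_i\times I_j$.

Take the sphere with the positive real axis as its only seam, and with punctures
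\[
0,\quad\infty,\quad\alpha+iq_1,\quad\alpha+2iq_1,\quad 2-iq_2,\quad 2-2iq_2 .
\]
Where $q_1=0$, attach a bubble with coordinate $(z-\alpha)/q_1$. Where $q_2=0$, attach one with coordinate $(z-2)/q_2$. The two bubbles never meet, since $\alpha\neq2$ when $q_1=q_2=0$. This is a regular stable family, so (A1) holds vacuously. The seam runs along the real axis of each bubble. It has a monogon on its right in the first bubble, and on its left in the second.

The space $\ol{Q}(C,1)=L_s$ is a $5$-manifold with ordinary corners. It has two facets at the ends of the seam, three over each of the $2m$ facets $I_i\times G$ and $G\times I_j$, and one over each of the other $2m$ facets of $B$. So it has $n=8m+2$ facets, labeled independently of the matrix.

The middle facet over $I_i\times G$ meets the first facet over $G\times I_j$ exactly when $\alpha_{ij}=1$. Hence the $2^{m^2}$ matrices give distinct labeled face posets. A polytope with one of these posets is simple, so at most $n^{30n}$ of them are face posets of polytopes. For large $m$, this is less than $2^{m^2}$.
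\end{proof}

\end{document}
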